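# Automatic Taylor expansion and the classification of exponentials in web based models of Linear Logic

Claude

*Autonomous unpublished manuscript*

**Abstract.** In web based models of linear logic, programs denote power series. This is usually attributed to the choice of the multiset exponential, which the rules of the logic do not impose. Tasson and Walch proved that this particular exponential has a coherent Taylor expansion.

We show that, over the non-negative reals, Taylor expansion follows from functoriality alone. First, every endofunctor of the usual positive web models is Scott continuous on morphisms, and every endofunctor of probabilistic coherence spaces or of positive Köthe spaces is analytic. Second, on these two categories the multiset exponential is *initial* among all exponentials, and every exponential has a coherent Taylor expansion. Third, we classify all exponentials on probabilistic coherence spaces. We also show that the Taylor expansion conjectured for Mackey-complete spaces cannot be compatible with the closed structure.

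## Introduction

Linear logic grew out of a model in which Girard interpreted λ-terms by power series [14]. Web based models keep this picture. Linear maps are matrices, the web of $!X$ consists of finite multisets, and a program $s:{!X}\to Y$ denotes the map
$$x\mapsto\Big(\sum_m s_{m,b}\,x^m\Big)_{b}.$$
Tasson and Walch [22] gave a single construction of such models over a rig with partial sums. They proved that its exponential has a coherent Taylor expansion in the sense of [8].

However, one linear category can carry many exponentials, and some of them violate the Taylor formula [1]. Analyticity therefore looks like a design decision: one puts multisets in the web, and then finds power series in the Kleisli category. Tasson and Walch conjectured that a universal property justifies this decision, namely that their exponential is always the free (Lafont) one. Geoffroy, Tasson and Walch have since refuted this for Köthe spaces [12]. This leaves two questions. What singles out the multiset exponential? Which other exponentials have a Taylor expansion?

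We answer both for probabilistic coherence spaces $\mathbf{Pcoh}$ [4] and for the positive version $\mathbf{Kot}_+$ of Köthe spaces [6]. Webs are countable, as in the original definitions, and this is essential.

**Contributions.** Part I concerns arbitrary functors, assumed only to preserve identities and composition.

- Every endofunctor of the usual positive web models is monotone and continuous on morphisms (Theorem 7). Hence the relational, coherent and probabilistic models are algebraically compact for *all* endofunctors (Corollary 8).
- Every endofunctor of $\mathbf{Pcoh}$ or $\mathbf{Kot}_+$ acts on matrices by polynomials with non-negative coefficients (Theorem 11).

Part II concerns exponentials on these last two categories.

- The multiset exponential is initial (Theorem 12). This is dual to the conjectured universal property, and it does hold for Köthe spaces.
- Every exponential has a coherent Taylor expansion (Theorem 13). In the Köthe case, it extends to negative coefficients (Theorem 15).
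- The exponentials on $\mathbf{Pcoh}$ are exactly the composites $!G$, where $G$ is a linear symmetric monoidal comonad preserving finite products (Theorems 16 and 18). Only $!$ itself is well pointed (Corollary 14).

Finally, Proposition 21 treats the conjecture of [22] on Mackey-complete spaces.

**Related work.** Earlier results start from a given exponential. The multiset exponential of $\mathbf{Pcoh}$ is free [3], and [9] describes it as the only one known on that category. Freeness yields Taylor expansion under the hypotheses of [8], and [12] gives a criterion for freeness. Crubillé [2] used Bernstein's theorem to prove that stable maps between probabilistic coherence spaces are power series. There, continuity and the positivity of finite differences are hypotheses. Here they are conclusions.

Our main external tool is the small index property of the infinite symmetric group [5]. The passage from finite dependence to monotonicity follows the pattern of the Myhill–Shepherdson theorem [19]. Freyd [11] observed that countability can force all endofunctors to have initial algebras. The decomposition by degree is classical for polynomial functors [16], and Theorem 16(1) has an algebraic counterpart for exponential functors [23]. The finite approximants in the appendix adapt those of [18, 3].

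**Notations.** We write $g\,f$ for composition and $s\cdot x$ for the vector $(\sum_a s_{a,b}x_a)_b$. The basis vectors are $e_a$, and $1_T$ is the indicator of $T$. The diagonal matrix with diagonal $t$ is $d(t)$. A scalar $r$ also denotes $r\cdot\mathrm{id}$. The set of finite **multisets** over $A$ is $\mathcal M(A)$. A multiset $m$ has size $\#m$, and we put $x^m=\prod_a x_a^{m(a)}$ and $m!=\prod_a m(a)!$, with $0^0=1$.

## 1. Web models and exponentials

We recall the construction of [22]. A *strong partial commutative rig* $R$ has a total commutative product and partial countable sums. Sums can be regrouped freely, products distribute over them, and a sum vanishes only if all its terms do. Write $r\le r'$ if $r+u=r'$ for some $u$. Matrices are ordered entrywise.

Fix a downward closed set $\mathfrak B\subseteq R$ containing $1$. Two vectors are orthogonal if $\langle x,x'\rangle=\sum_a x_ax'_a$ is defined and lies in $\mathfrak B$. A set of vectors is a *covering* if each coordinate is invertible in one of its members. An object $X$ is a countable set $|X|$ with a set $\mathsf PX=(\mathsf PX)^{\perp\perp}\subseteq R^{|X|}$, such that $\mathsf PX$ and its orthogonal are coverings. A morphism is a matrix mapping $\mathsf PX$ into $\mathsf PY$.

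This gives a $*$-autonomous category with countable products. A family of morphisms is *summable* if its entrywise sum is defined and is a morphism. We use three facts from [22].

- **(W1)** Each $\mathsf PX$ is downward closed. So the restriction of $X$ to a subset of its web is a retract of $X$.
- **(W2)** Let $P$ be a covering with $P^{\perp\perp}=\mathsf PX$. A matrix $s$ is a morphism as soon as $s\cdot x$ is defined and lies in $\mathsf PY$ for all $x\in P$. Pure tensors form such a covering of a tensor product.
- **(W3)** Let $\mathbb D=(\mathbb N,\{1_{\mathbb N}\}^{\perp\perp})$. A family $(f_i:X\to Y)_{i\in\mathbb N}$ is summable if and only if $h_{(i,a),b}=(f_i)_{a,b}$ defines a morphism $\mathbb D\otimes X\to Y$.

**Definition 1.** A web model is *integral* if $R$ satisfies the following conditions.

- $0\ne1$, there are no zero divisors, and the only idempotents below $1$ are $0$ and $1$.
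- $\le$ is an order, and every sum is the least upper bound of its finite subsums.

**Example 2.** The Boolean models $\mathbf{Rel}$ of relations, $\mathbf{Coh}$ of coherence spaces [13] and $\mathbf{Fin}$ of finiteness spaces [7] are integral. So are the weighted relational models over $\mathbb N\cup\{\infty\}$ and $[0,\infty]$. For $R=\mathbb R_{\ge0}$ we get $\mathbf{Pcoh}$ with $\mathfrak B=[0,1]$ and $\mathbf{Kot}_+$ with $\mathfrak B=R$. We call these two integral models the *real models*. In a real model, each finitely supported vector has a positive multiple in $\mathsf PX$.

All web models below are integral, except the signed model of Section 5.

**Lemma 3.** An invertible matrix over $R$ is *monomial*: it is supported by the graph of a bijection, and its non-zero entries are invertible.

*Proof.* Let $t$ be the inverse of $s$. Then $s_{a',b}t_{b,a}=0$ for $a'\ne a$, and $t_{b,a}s_{a,b'}=0$ for $b'\neq b$. Given $a$, choose $b$ with $s_{a,b}t_{b,a}\ne0$. Since there are no zero divisors, $s_{a,b}$ is the only non-zero entry in its row and in its column. Hence $s_{a,b}t_{b,a}=1$. No column of $s$ vanishes, so $a\mapsto b$ is a bijection. ∎

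**Definition 4** ([17]). An *exponential* is a symmetric lax monoidal comonad $(E,\mathsf{der},\mathsf{dig},\mu^0,\mu^2)$ such that the tensor product is a cartesian product on $E$-coalgebras. A morphism of exponentials is a morphism of monoidal comonads.

Each $EX$ is then a commutative comonoid $(\mathsf{wk},\mathsf{ctr})$, and $Ef$, $\mathsf{dig}$, $\mu^0$, $\mu^2$ are comonoid morphisms. We write $\mathsf{ctr}^n:EX\to(EX)^{\otimes n}$ for the iterated comultiplication, with $\mathsf{ctr}^0=\mathsf{wk}$. If $p_i:X^N\to X$ are the projections, the *Seely map*
$$\mathsf s_N=(Ep_1\otimes\cdots\otimes Ep_N)\,\mathsf{ctr}^N:E(X^N)\to(EX)^{\otimes N}$$
is an isomorphism of comonoids. The *promotion* of $x:1\to X$ is $x^E=E(x)\,\mu^0$. It satisfies
$$Ef\cdot x^E=(f\cdot x)^E,\quad \mathsf{der}\cdot x^E=x,\quad \mathsf{dig}\cdot x^E=(x^E)^E,\quad \mu^2\cdot(x^E\otimes y^E)=(x\otimes y)^E.\tag{1}$$

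In a real model, the *multiset exponential* is given by $|!X|=\mathcal M(|X|)$, $(x^!)_m=x^m$, $\mathsf P(!X)=\{x^!\mid x\in\mathsf PX\}^{\perp\perp}$ and
$$(!f\cdot z)_{[b_1,\dots,b_n]}=\sum_{a_1,\dots,a_n}f_{a_1,b_1}\cdots f_{a_n,b_n}\,z_{[a_1,\dots,a_n]}.$$
A power series determines its coefficients. So the vectors $x^!$ are jointly epic, and so are the vectors $x^!\otimes y^!$.

# Part I. Functors on web models

In this part, $E$ is an arbitrary endofunctor. By Lemma 3, it turns a group of automorphisms of $X$ into a group of permutations of the countable set $|EX|$. Some large groups can act on a countable set only continuously. We build an object whose automorphisms include such a group, and factor other morphisms through it.

## 2. Automatic continuity

### 2.1 The Cantor object

**Definition 5.** The web of the *Cantor object* $Z$ is the set of finite partial functions $p:\mathbb N\rightharpoonup\{0,1\}$. For $T\subseteq\mathbb N$, let $\widehat T$ be the indicator of $\{p\mid p\subseteq 1_T\}$. We set $\mathsf PZ=\{\widehat T\mid T\subseteq\mathbb N\}^{\perp\perp}$.

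The vectors $\widehat T$ form a covering, and each $e_p$ is orthogonal to them. So $Z$ is an object.

Let $\Gamma$ be the group of transformations $T\mapsto g(T)\mathbin\triangle U$, where $g\in\mathrm{Sym}(\mathbb N)$ and $U\subseteq\mathbb N$. We write $\tau_U$ for $T\mapsto T\mathbin\triangle U$. The group $\Gamma$ permutes $|Z|$ by moving and flipping coordinates, and $\gamma\cdot\widehat T=\widehat{\gamma T}$. By (W2), it acts on $Z$ by automorphisms.

We use two classical theorems.

- Every subgroup of countable index in $\mathrm{Sym}(\mathbb N)$ contains $\mathrm{Sym}(\mathbb N\setminus F)$ for some finite $F$ [5].
- Every permutation of a countably infinite set is a commutator [20].

**Lemma 6** (Finite dependence). Let $j_T=\widehat T\otimes X:X\to Z\otimes X$. For each $c\in|E(Z\otimes X)|$ there is a finite $F\subseteq\mathbb N$ such that column $c$ of $E(j_T)$ depends only on $T\cap F$.

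*Proof.* The matrices $E(\gamma\otimes X)$ are monomial, so $\Gamma$ acts on the countable set $|E(Z\otimes X)|$. The stabilizer $H$ of $c$ has countable index. The map $\gamma\mapsto E(\gamma\otimes X)_{c,c}$ is a homomorphism from $H$ to the abelian group of units of $R$. Let $H_0$ be its kernel.

Let $V$ be the set of even numbers. Apply the small index theorem to $\mathrm{Sym}(\mathbb N)$ and to its conjugate by $\tau_V$. We obtain a finite $F$ such that $H$ contains both $\Sigma=\mathrm{Sym}(\mathbb N\setminus F)$ and $\tau_V\Sigma\tau_V$. These groups consist of commutators, so they lie in $H_0$. Thus, for all $g\in\Sigma$,
$$\tau_{V\triangle gV}=(\tau_V\,g\,\tau_V)\,g^{-1}\in H_0.$$
Multiplying two such elements gives $\tau_{V'\triangle V''}\in H_0$ for all infinite and coinfinite subsets $V',V''$ of $\mathbb N\setminus F$.

Every $U\subseteq\mathbb N\setminus F$ has the form $V'\triangle V''$. Indeed, one of $U$ and $\mathbb N\setminus(F\cup U)$ is infinite. Split it into two infinite parts, let $V'$ be one of them, and put $V''=V'\triangle U$.

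So $\tau_U\in H_0$. Since $E(j_{T\triangle U})=E(\tau_U\otimes X)\,E(j_T)$, the matrices $E(j_{T\triangle U})$ and $E(j_T)$ have the same column $c$. ∎

### 2.2 Every functor is continuous

**Theorem 7.** Let $E$ be an endofunctor of an integral web model.

1. If $f\le g$, then $Ef\le Eg$.
2. If $(f_i)_{i\in\mathbb N}$ is summable, then $E(\sum_i f_i)=\sup_n E(\sum_{i<n}f_i)$ entrywise.

*Proof.* Let $(h_p)_{p\in|Z|}$ be matrices such that $h[T]=\sum_{p\subseteq1_T}h_p$ is a morphism $X\to Y$ for every $T$. By (W2) and uncurrying, they define $h:Z\otimes X\to Y$ with $h\,j_T=h[T]$. Therefore
$$E(h[T])_{a,b}=\sum_c E(j_T)_{a,c}\,E(h)_{c,b}.$$
Suppose that $1_{T_n}\to1_T$ pointwise. By Lemma 6, a finite subsum on the right has the same value at $T_n$ as at $T$ for large $n$. Hence:

$(*)$ every upper bound of the entries $E(h[T_n])_{a,b}$ is at least $E(h[T])_{a,b}$.

For 1, write $g=f+u$. Put $h_\emptyset=f$, put $h_p=u$ when $p$ is a word $0^k1$, and put $h_p=0$ otherwise. Then $h[\emptyset]=f$, and $h[T]=g$ for $T\neq\emptyset$. Apply $(*)$ to $T_n=\{n\}$ and $T=\emptyset$.

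For 2, put $h_{\{i\mapsto1\}}=f_i$, and $h_p=0$ otherwise. Then $h[T]=\sum_{i\in T}f_i$. Apply $(*)$ to $T_n=\{0,\dots,n-1\}$ and $T=\mathbb N$. The reverse inequality is item 1. ∎

Algebraic compactness [11] is normally established for enriched functors only. Here that restriction is unnecessary.

**Corollary 8.** Every endofunctor of $\mathbf{Rel}$, $\mathbf{Coh}$ or $\mathbf{Pcoh}$ has an initial algebra whose inverse is a final coalgebra.

*Proof.* These categories have a zero object and are enriched over $\omega$-cpos with least element $0$. An increasing sequence of morphisms is the sequence of partial sums of a summable family. So every endofunctor is locally continuous. By [21], it remains to check that every $\omega$-chain of embedding-projection pairs has a cocone of such pairs $(e_n,p_n)$ with $\sup_n e_np_n=\mathrm{id}$.

If $pe=\mathrm{id}$ and $ep\le\mathrm{id}$, then $ep$ is a diagonal idempotent. Up to isomorphism, each object $X_n$ of the chain is therefore a restriction of $X_{n+1}$. Take the union of the webs, with the vectors whose restriction to each $|X_n|$ lies in $\mathsf PX_n$. Inclusions and restrictions give the required cocone. ∎

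## 3. Automatic analyticity

By Theorem 7, $E(d(t))$ is diagonal whenever $t\le 1_{|X|}$. We write $\chi_c(t)$ for its entry at $c\in|EX|$. The function $\chi_c$ is monotone and multiplicative.

Let $(f_i)_{i \in \mathbb N}$ be summable, let $h$ be as in (W3), and let $j=1_{\mathbb N}\otimes X$. For $t\le1_{\mathbb N}$,
$$E\Big(\sum_i t_if_i\Big)=E(h)\;E\big(d(t\otimes1_{|X|})\big)\;E(j).\tag{2}$$
So the functions $\chi_c$ govern the action of $E$ on all sums.

**Proposition 9.**

1. Each $c\in|EX|$ has a finite *support* $F_c\subseteq|X|$: the scalar $\chi_c(1_T)$ is $1$ if $F_c\subseteq T$, and $0$ otherwise.
2. For every summable family $(f_i)_{i\in\mathbb N}$ there are morphisms $E_F$, indexed by finite sets $F\subseteq\mathbb N$, such that $E(\sum_{i\in T}f_i)=\sum_{F\subseteq T}E_F$ for all $T$.

*Proof.* The scalar $\chi_c(1_T)$ is an idempotent below $1$, so it is $0$ or $1$. The sets on which it is $1$ are closed under intersections and supersets. One of them is finite, by Theorem 7 applied to $\mathrm{id}=\sum_a d(e_a)$. So there is a least one.

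For 2, take $t=1_T$ in (2). Group the indices $c\in|E(\mathbb D\otimes X)|$ according to the projection of $F_c$ on $\mathbb N$. ∎

**Remark 10.** Let $E$ be an exponential and $s:EX\to Y$. Apply Proposition 9 to the decomposition of a point into its coordinates. In $\mathbf{Rel}$, it shows that $x\mapsto s\cdot x^E$ is Scott continuous. In $\mathbf{Coh}$, sums are disjoint unions, so each output token comes from a unique minimal finite subclique of $x$. Thus every exponential on $\mathbf{Coh}$ produces stable functions.

Real scalars let us also read multiplicities from $\chi_c$.

**Theorem 11.** Let $E$ be an endofunctor of a real model.

1. Each $c\in|EX|$ has a *weight* $m_c\in\mathcal M(|X|)$ such that $\chi_c(t)=t^{m_c}$ for all $t\in[0,1]^{|X|}$. We call $\#m_c$ the *degree* of $c$.
2. For every summable family $(f_i)_{i\in\mathbb N}$ there is a summable family $(E_m)_{m\in\mathcal M(\mathbb N)}$ such that
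$$E\Big(\sum_i t_if_i\Big)=\sum_m t^mE_m\qquad\text{for all }t\in[0,1]^{\mathbb N}.$$
3. Each entry $E(f)_{c,c'}$ is a polynomial with non-negative coefficients in finitely many entries of $f$. It is homogeneous of degree $\#m_c$, and it vanishes unless $\#m_c=\#m_{c'}$.

*Proof.* Fix $c$ and $a\in|X|$. Let $t^{(r)}$ be the vector equal to $r$ at $a$ and to $1$ elsewhere, and put $\chi(r)=\chi_c(t^{(r)})$. This function is monotone and multiplicative on $[0,1]$. By Theorem 7, it tends to $1$ as $r$ increases to $1$. Hence $\chi(r)=r^\alpha$ on $(0,1]$ for some real $\alpha\ge0$.

Let $r,u\geq0$ with $r+ku\le1$. Apply Proposition 9 to $f_0=d(t^{(r)})$ and $f_1=\dots=f_k=u\,d(e_a)$. Inclusion–exclusion gives
$$\sum_{l=0}^k(-1)^{k-l}\binom kl\chi(r+lu)=\big(E_{\{1,\dots,k\}}+E_{\{0,\dots,k\}}\big)_{c,c}\ge0.$$
For $0<r<1$, divide by $u^k$ and let $u\to0$. We get $\alpha(\alpha-1)\cdots(\alpha-k+1)\ge0$ for every $k$, so $\alpha\in\mathbb N$.

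If $\alpha>0$, monotonicity gives $\chi(0)=0$. If $\alpha=0$, the inequality $\chi(1)-2\chi(\frac12)+\chi(0)\ge0$ gives $\chi(0)=1$. So $\chi(r)=r^\alpha$ on all of $[0,1]$.

Put $m_c(a)=\alpha$. This exponent vanishes outside $F_c$, where $\chi(0)=1$. Multiplicativity now gives $\chi_c(t)=\chi_c(t\,1_{F_c})=t^{m_c}$. This proves 1, and 2 follows from (2).

For 3, the two factorizations $r\,f=f\,r$ give, for $r\in[0,1]$,
$$E(rf)_{c,c'}=r^{\#m_c}E(f)_{c,c'}=r^{\#m_{c'}}E(f)_{c,c'}.$$
Moreover, $E(f)_{c,c'}$ is unchanged when $f$ is replaced by $d(1_{F_{c'}})\,f\,d(1_{F_c})$. So it depends only on the finite block $F_c\times F_{c'}$ of $f$. Choose $\varepsilon>0$ such that $\varepsilon1_{F_c\times F_{c'}}$ is a morphism. By 2, $E(f)_{c,c'}$ is a power series with non-negative coefficients on $[0,\varepsilon]^{F_c\times F_{c'}}$. Homogeneity shows that this series is a polynomial, and that the formula holds for every $f$. ∎

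# Part II. Exponentials

We recall how Taylor expansion is expressed in [8, 22]. The functor $\mathsf S=\mathbb D\multimap\_$ represents summable sequences, with projections $\pi_i:\mathsf SX\to X$. A *coherent Taylor expansion* of an exponential $E$ is a distributive law $\partial:E\mathsf S\Rightarrow\mathsf SE$ compatible with the structure of $\mathsf S$.

The object $\mathbb D$ is a bimonoid. Its unit is $1_{\mathbb N}$ and its multiplication is the pointwise product. Its counit is the coordinate $0$ and its comultiplication is $e_n\mapsto\sum_{i+j=n}e_i\otimes e_j$. An *analytic coalgebra* is an $E$-coalgebra $\kappa:\mathbb D\to E\mathbb D$ for which these four maps and $e_0:1\to\mathbb D$ are coalgebra morphisms.

Coherent Taylor expansions correspond bijectively to analytic coalgebras ([8, Corollary 222], and [22] for signed models). The law $\partial$ attached to $\kappa$ is the currying of $E(\mathrm{ev})\,\mu^2\,(\mathrm{id}\otimes\kappa)$.

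## 4. Taylor expansion of an arbitrary exponential

**Theorem 12** (Initiality). For every exponential $E$ on a real model, there is exactly one morphism of exponentials $\eta:{!}\Rightarrow E$. In particular, $x\mapsto s\cdot x^E$ is a power series for every $s:EX\to Y$.

*Proof.* By (1) and Theorem 11, $(d(t)\cdot x)^E_c=t^{m_c}x^E_c$. Fix $c$, and choose $y\in\mathsf PX$ positive on $F_c$. For $x\in\mathsf PX$, put $t=y/(x+y)$ and $t'=x/(x+y)$ coordinatewise, with $0/0=0$. Then $d(t)\cdot x=d(t')\cdot y$, whence $y^{m_c}x^E_c=x^{m_c}y^E_c$. So
$$x^E_c=\lambda_c\,x^{m_c}$$
for a constant $\lambda_c\ge0$. Let $\eta_{m,c}$ be $\lambda_c$ if $m=m_c$, and $0$ otherwise. Then $\eta\cdot x^!=x^E$, so $\eta$ is a morphism by (W2).

Naturality and compatibility with $\mathsf{der}$, $\mathsf{dig}$ and $\mu^2$ can be tested on the vectors $x^!$ and $x^!\otimes y^!$. There they follow from (1). For instance,
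$$E(\eta)\,\eta\,\mathsf{dig}\cdot x^!=E(\eta)\cdot(x^!)^E=(x^E)^E=\mathsf{dig}\,\eta\cdot x^!.$$
Compatibility with $\mu^0$ is the case $x=\mathrm{id}_1$. Conversely, every monoidal natural transformation sends $x^!$ to $x^E$, so $\eta$ is unique. ∎

For $r\in[0,1]$, let $\epsilon_r=\sum_i r^i\pi_i:\mathsf SX\to X$.

**Theorem 13.** Every exponential $E$ on a real model has a coherent Taylor expansion $\partial$, characterized by $\epsilon_r\,\partial=E(\epsilon_r)$ for all $r\in[0,1]$.

*Proof.* Let $g_r=(r^i)_i\in\mathsf P\mathbb D$. By [22], the matrix $\kappa^!_{n,[i_1,\dots,i_k]}=\delta_{n,i_1+\dots+i_k}$ is an analytic coalgebra for $!$. It sends $g_r$ to $g_r^!$.

Composition with $\eta$ turns $!$-coalgebras into $E$-coalgebras, preserving their morphisms, unit and tensor products. So $\kappa=\eta\,\kappa^!$ is an analytic coalgebra for $E$, and $\kappa\cdot g_r=g_r^E$. The associated law satisfies
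$$\epsilon_r\,\partial=E(\mathrm{ev})\,\mu^2\,(\mathrm{id}\otimes g_r^E)=E\big(\mathrm{ev}\,(\mathrm{id}\otimes g_r)\big)=E(\epsilon_r).$$
This determines $\partial$, because the $\epsilon_r$ are jointly monic. ∎

The equation says that $\partial$ computes the usual Taylor coefficients: the $n$-th component of the expansion of $f$ at $(x_i)_i$ is the coefficient of $r^n$ in $f(\sum_i r^ix_i)$.

Call $E$ *well pointed* if morphisms out of $EX$ are determined by their values on the promotions $x^E$.

**Corollary 14.** Up to a unique isomorphism, $!$ is the only well pointed exponential on $\mathbf{Pcoh}$.

*Proof.* By [3], $!X$ is the cofree commutative comonoid on $X$. So $\mathsf{der}:EX\to X$ lifts to a comonoid morphism $\zeta:EX\to{!X}$, which sends $x^E$ to $x^!$. Thus $\zeta\eta=\mathrm{id}$. If $E$ is well pointed, then also $\eta\zeta=\mathrm{id}$. ∎

## 5. Negative coefficients

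The category $\mathbf{Kot}$ of real Köthe spaces has the objects of $\mathbf{Kot}_+$. Its morphisms are the real matrices $f$ whose entrywise absolute value $|f|$ is a morphism of $\mathbf{Kot}_+$ [22]. Call an exponential on $\mathbf{Kot}$ *positive* if it restricts, with its structure maps, to $\mathbf{Kot}_+$.

**Theorem 15.** Every endofunctor $E$ of $\mathbf{Kot}_+$ extends uniquely to $\mathbf{Kot}$, and $|Ef|\le E|f|$. This identifies the exponentials on $\mathbf{Kot}_+$ with the positive exponentials on $\mathbf{Kot}$. Each of the latter has a coherent Taylor expansion, and $!$ is initial among them.

*Proof.* Define $Ef$ by the polynomials of Theorem 11. Their coefficients are non-negative, so $|Ef|\le E|f|$, and $Ef$ is a morphism.

Let $f^+,f^-$ be the positive and negative parts of $f$, and put $f_t=f^++tf^-$. The identity $E(g_sf_t)=E(g_s)E(f_t)$ holds for $s,t\in[0,1]$. Each entry on the left is a polynomial in $(s,t)$. Each entry on the right is a series of polynomials of bounded degree with non-negative coefficients, convergent at $(1,1)$. It is therefore a polynomial on $[-1,1]^2$. So the identity holds at $s=t=-1$, and $E$ is a functor.

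For $f:X\to Y$, let $N(f)$ be the automorphism $(x,y)\mapsto(x,y+f\cdot x)$ of $X\mathbin\&Y$. Then
$$f=p_2\,N(f^+)\,N(f^-)^{-1}\,\langle\mathrm{id},0\rangle.$$
Thus non-negative morphisms and their inverses generate $\mathbf{Kot}$. It follows that the extension is unique, and that natural transformations remain natural. This applies to the structure maps of an exponential and to $\eta$. The remaining axioms, including those of the analytic coalgebra, involve only non-negative matrices. ∎

## 6. The classification of exponentials

Let $E$ be an exponential on a real model. Let $GX$ be the restriction of $EX$ to the elements of degree one, with projection $\rho:EX\to GX$ and inclusion $\mathsf{in}:GX\to EX$. By Theorem 11(3), $G$ is a functor and both maps are natural. We call $G$ the *linear part* of $E$.

It satisfies $G(rf)=r\,Gf$ for $r\in[0,1]$. We call any such functor *linear*. By Theorem 11(2), a linear functor preserves all sums.

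**Theorem 16** (Normal form). Let $E$ be an exponential on a real model, with linear part $G$.

1. After renaming and rescaling coordinates, $|EX|=\mathcal M(|GX|)$ and $Ef={!(Gf)}$ as matrices. The matrices $\rho$, $\mathsf{wk}$, $\mathsf{ctr}$ become the dereliction, weakening and contraction of $!GX$.
2. In $\mathbf{Pcoh}$, moreover, $\mathsf P(EX)=\mathsf P(!GX)$. Hence $E\cong{!G}$.

*Proof sketch.* The Seely isomorphism and the average $X^N\to X$ give a map $(EX)^{\otimes N}\to EX$. By polarization, it identifies the part of degree $N$ with the $N$-th symmetric power of $GX$. As $N\to\infty$, a law of large numbers shows that $\mathsf P(EX)$ is generated by the vectors $y^!$. The full proof is in Appendix A. ∎

**Definition 17.** A *linear modality* on $\mathbf{Pcoh}$ is a symmetric lax monoidal comonad whose functor is linear and preserves finite products.

**Theorem 18** (Classification). Taking linear parts is a bijection from isomorphism classes of exponentials on $\mathbf{Pcoh}$ to isomorphism classes of linear modalities. Its inverse is $G\mapsto{!G}$.

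The proof is in Appendix B.

**Example 19.** For every cocommutative bimonoid $M$, the comonad $M\multimap\_$ is a linear modality. The choice $M=1$ gives $!$, and $M=\mathbb D$ gives $!\mathsf S$. The group $\mathbb Z/2$, carried by $1\oplus1$, gives an exponential $X\mapsto{!X}\otimes{!X}$. So $\mathbf{Pcoh}$ has many exponentials, but they differ only by linear data.

## 7. Beyond countable webs

**Example 20.** Allow uncountable webs in $\mathbf{Pcoh}$. The strong monoidal functor $A\mapsto\bigoplus_A1$ from sets is left adjoint to $\mathsf P$. The resulting exponential is $X\mapsto\bigoplus_{\mathsf PX}1$, and its Kleisli morphisms are *all* functions $\mathsf PX\to\mathsf PY$. So countability cannot be dropped.

The linear category can also prevent Taylor expansion. Let $\mathbf{Lin}$ be the category of Mackey-complete complex spaces and bounded linear maps, with the power series exponential of [15]. Its internal homs carry the topology of uniform convergence on bounded sets. The morphisms $!1\to1$ are the entire functions, and $!1$ contains the functional $\theta_n$ that extracts the $n$-th Taylor coefficient at $0$.

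Tasson and Walch conjecture that this model has a non-representable coherent Taylor expansion [22]. This requires a summability structure $\mathsf S$. Such a structure has jointly monic projections $\pi_i$, summable with sum $\sigma$, and injections $\iota_i$ with $\pi_j\iota_i=\delta_{i,j}$ and $\sigma\iota_i=\mathrm{id}$. Its sums are preserved by composition and injective reindexing. If it is compatible with the closed structure, they are also preserved by currying.

**Proposition 21.** Let $\mathsf S$ be a summability structure on $\mathbf{Lin}$ compatible with the closed structure. There is no morphism $v:{!1}\to\mathsf S1$ whose $n$-th component is $t\mapsto t^n/n!$. In particular, no coherent Taylor expansion over $\mathsf S$ gives $\exp$ its usual coefficients.

*Proof.* Suppose that $v$ exists. Joint monicity gives $v(\theta_n)=\iota_n/n!$ in $\mathsf S1$. Reindexing along an injection $k:\mathbb N\to\mathbb N$ gives a morphism $k_*:\mathsf S1\to\mathsf S1$ with $k_*\iota_n=\iota_{k(n)}$.

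Let $\varphi:\mathsf S1\to1$. The function $\varphi\,k_*\,v$ is entire, so its coefficients $\varphi(\iota_{k(n)})/n!$ are bounded. Since $k$ is arbitrary, the sequence $(\varphi(\iota_i))_i$ is bounded. Thus $\{\iota_i\}$ is weakly bounded, and hence bounded, in $\mathsf S1$.

For a free ultrafilter $\mathcal U$, the map $L(\varphi)=\lim_{\mathcal U}\varphi(\iota_i)$ is therefore a morphism $(\mathsf S1\multimap1)\to1$. By currying, the points $\pi_j$ of $\mathsf S1\multimap1$ are summable with sum $\sigma$. Applying $L$ gives $1=L(\sigma)=\sum_jL(\pi_j)=0$, a contradiction. ∎

## 8. Conclusion and future work

Part I shows that countability and positivity make every functor continuous, and that real scalars make it analytic. Part II shows that in $\mathbf{Pcoh}$ and $\mathbf{Kot}_+$, Taylor expansion is a property of the linear category, shared by all its exponentials. The multiset exponential is characterized there by initiality, whether or not it is free.

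**Future work.** Three questions remain open here. Theorem 15 does not cover exponentials on $\mathbf{Kot}$ that are not positive, because Lemma 3 fails for signed matrices. On $\mathbf{Kot}_+$, Theorem 16 determines the webs and matrices, but not the possible growth conditions $\mathsf P(EX)$. Finally, Proposition 21 does not exclude a Taylor expansion on $\mathbf{Lin}$ whose sums are incompatible with currying.

## Appendix A. Proof of the normal form theorem

### A.1 Averaging maps

Let $\Pi_n$ be the diagonal projection of $EX$ on its elements of degree $n$. Thus $E(r)=\sum_nr^n\Pi_n$ and $\Pi_1=\mathsf{in}\,\rho$.

Put $\rho_n=\rho^{\otimes n}\,\mathsf{ctr}^n$. By naturality, $\rho_n\,E(r)=r^n\rho_n$, so $\rho_n$ vanishes outside degree $n$. Since contraction is commutative, we can define a matrix $\Phi$ from $|EX|$ to $\mathcal M(|GX|)$ by
$$(\Phi\cdot z)_{[g_1,\dots,g_n]}=(\rho_n\cdot z)_{(g_1,\dots,g_n)}.$$
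For $h\in|GX|$, we have $\Phi\cdot e_h=e_{[h]}$.

Define the comonoid morphism
$$\mathsf{av}_N=E\Big(\frac1N\sum_{i=1}^Np_i\Big)\,\mathsf s_N^{-1}:(EX)^{\otimes N}\to EX,$$
where the empty average is $0$. Naturality of contraction gives, for $t_i\in[0,1]$,
$$\mathsf{av}_N\,\big(E(t_1)\otimes\cdots\otimes E(t_N)\big)\,\mathsf{ctr}^N=E\Big(\frac{t_1+\dots+t_N}N\Big).\tag{3}$$
Take $N=n$ and compare the coefficients of $t_1\cdots t_n$. This yields
$$\mathsf{av}_n\,\mathsf{in}^{\otimes n}\,\rho_n=\frac{n!}{n^n}\,\Pi_n.\tag{4}$$

By naturality of $\rho$ and linearity of $G$,
$$\rho\,\mathsf{av}_N=\frac1N\sum_i\rho\,E(p_i)\,\mathsf s_N^{-1}=\frac1N\sum_i\mathsf{wk}^{\otimes(i-1)}\otimes\rho\otimes\mathsf{wk}^{\otimes(N-i)}.$$
Since $\mathsf{av}_N$ is a comonoid morphism, $\rho_n\,\mathsf{av}_N$ is the $n$-th tensor power of this map, composed with the comultiplication of $(EX)^{\otimes N}$. Expanding gives, for $N\geq1$,
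$$\big(\Phi\,\mathsf{av}_N\cdot(z_1\otimes\cdots\otimes z_N)\big)_{[g_1,\dots,g_n]}=\frac1{N^n}\sum_{\alpha}\ \prod_{i=1}^N(\Phi\cdot z_i)_{[g_j\,:\,\alpha(j)=i]},\tag{5}$$
where $\alpha$ ranges over all maps $\{1,\dots,n\}\to\{1,\dots,N\}$.

### A.2 The web

*Proof of Theorem 16(1).* For $m=[h_1,\dots,h_n]$, define
$$\Psi\cdot e_m=\frac{n^n}{m!}\,\mathsf{av}_n\cdot(e_{h_1}\otimes\cdots\otimes e_{h_n}).$$
This does not depend on the enumeration of $m$, because $\mathsf{av}_n$ is symmetric.

Apply (5) to $z_i=e_{h_i}$, which is allowed by rescaling. Only bijections $\alpha$ with $g_j=h_{\alpha(j)}$ contribute. There are $m!$ of them at the coordinate $m$, and none elsewhere. Together with $\mathsf{wk}\,\mathsf{av}_0=1$, this gives $\Phi\Psi=\mathrm{id}$. Since $m$ has $n!/m!$ enumerations, (4) gives $\Psi\Phi=\mathrm{id}$.

Both matrices are non-negative, so $\Phi$ is monomial by Lemma 3. We use it to identify $|EX|$ with $\mathcal M(|GX|)$. The equation $\rho_n\,Ef=(Gf)^{\otimes n}\rho_n$ then reads $Ef={!(Gf)}$. By definition, $\mathsf{wk}\cdot z=z_{[\,]}$ and $(\rho\cdot z)_g=z_{[g]}$. Coassociativity gives $(\mathsf{ctr}\cdot z)_{m,m'}=z_{m+m'}$. ∎

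### A.3 The unit ball

*Proof of Theorem 16(2).* In $\mathbf{Pcoh}$, the set $\mathsf P(EX)$ is convex. It is also compact for coordinatewise convergence: each coordinate is bounded by the covering condition, and the set is closed by Fatou's lemma. Let
$$K=\{\rho\cdot z\mid z\in\mathsf P(EX),\ \mathsf{wk}\cdot z=1\}\subseteq\mathsf P(GX).$$
This set is non-empty, compact, convex and downward closed.

Fix $m=[g_1,\dots,g_n]$. In (5), there are $O(N^{n-1})$ non-injective maps $\alpha$. Since $\mathsf{wk}\cdot z_i\le1$, each product is bounded by a constant depending only on $m$. So, uniformly in $z_i\in\mathsf P(EX)$,
$$\big(\mathsf{av}_N\cdot(z_1\otimes\cdots\otimes z_N)\big)_m=\frac1{N^n}\sum_{\alpha\text{ injective}}\ \prod_{j}(z_{\alpha(j)})_{[g_j]}\prod_{i\notin\mathrm{im}\,\alpha}\mathsf{wk}\cdot z_i+O(1/N).\tag{6}$$
If all $z_i$ equal a vector $z$ with $\mathsf{wk}\cdot z=1$, this tends to $(\rho\cdot z)^m$. Hence $y^!\in\mathsf P(EX)$ for every $y\in K$.

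Conversely, let $u\ge0$ be finitely supported, with $\langle u,y^!\rangle\le1$ for all $y\in K$. Suppose that $\langle u,z\rangle>\beta>1$ for some $z\in\mathsf P(EX)$. By (3), $z=\mathsf{av}_N\,\mathsf{ctr}^N\cdot z$. By (W2), for each $N$ there are therefore $z_1,\dots,z_N\in\mathsf P(EX)$ with
$$\langle u,\mathsf{av}_N\cdot(z_1\otimes\cdots\otimes z_N)\rangle>\beta.\tag{7}$$
Let $\bar z_N$ be their mean. Along a subsequence, $\bar z_N$ converges to some $\bar z\in\mathsf P(EX)$. Using $w\le e^{w-1}$, the main term of (6) is at most
$$(\rho\cdot\bar z_N)^m\,\min\Big(1,\ e^{\,n-N(1-\mathsf{wk}\cdot\bar z_N)}\Big).$$
If $\mathsf{wk}\cdot\bar z<1$, the left side of (7) tends to $0$ along the subsequence. If $\mathsf{wk}\cdot\bar z=1$, its upper limit is at most $\langle u,(\rho\cdot\bar z)^!\rangle\le1$. Both cases contradict (7).

So $u\in\mathsf P(EX)^\perp$. By monotone convergence, the same holds without the finite support assumption. We have proved
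$$\mathsf P(EX)=\{y^!\mid y\in K\}^{\perp\perp}.$$

It remains to show that $K=\mathsf P(GX)$. Suppose that $\rho\cdot z\notin K$ for some $z\in\mathsf P(EX)$. The Hahn–Banach theorem gives a finitely supported $u$ that is at most $1$ on $K$ and exceeds $1$ at $\rho\cdot z$. Since $K$ is downward closed, we may replace $u$ by its positive part. Then $u\,\rho$ is orthogonal to all $y^!$ with $y\in K$, but not to $z$. This is a contradiction. ∎

## Appendix B. Proof of the classification theorem

Write $\mathsf{der}_n=\mathsf{der}^{\otimes n}\,\mathsf{ctr}^n:{!C}\to C^{\otimes n}$. By (4) applied to $!$, a positive multiple of $\Pi_n$ factors through $\mathsf{der}_n$, and $\sum_n\Pi_n=\mathrm{id}$. Linear functors preserve sums and scalars. We obtain:

**(M)** For every linear functor $L$, the families $(L\,\mathsf{der}_n)_n$ and $(L(\mathsf{der}_n\otimes\mathsf{der}_k))_{n,k}$ are jointly monic.

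Theorem 18 follows from the next two lemmas.

**Lemma 22.** The linear part $G$ of an exponential $E$ on $\mathbf{Pcoh}$ has a unique structure of linear modality making $\rho$ a morphism of monoidal comonads. This structure determines $E$ up to isomorphism.

*Proof.* Naturality with respect to scalars shows that $\mathsf{der}$ and $G(\rho)\,\rho\,\mathsf{dig}$ vanish outside degree one. Likewise, $\rho\,\mu^2$ vanishes outside bidegree $(1,1)$. These maps therefore factor uniquely through $\rho$, $\rho$ and $\rho\otimes\rho$. This defines the counit, comultiplication and tensor map of $G$, and its monoidal unit is $\rho\,\mu^0$. The axioms descend from $E$ because $\rho$ is split epic.

Identify $E$ with $!G$ by Theorem 16. The isomorphism
$$E(X\mathbin\&Y)\cong{!GX}\otimes{!GY}\cong{!(GX\mathbin\&GY)}$$
restricts in degree one to $\langle Gp_1,Gp_2\rangle$. Also, $G$ preserves the zero object by linearity. So $G$ preserves finite products.

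It remains to recover the structure maps of $E$ from $G$. The dereliction is the counit of $G$ composed with $\rho$. The maps $\mu^0$, $\mu^2$ and $\mathsf{dig}$ are comonoid morphisms. By (M), they are determined by their composites with $\rho$. For $\mu^0$ and $\mu^2$, these composites are given by the monoidal structure of $G$.

The composite $\rho\,\mathsf{dig}$ is a $G$-coalgebra structure on $EX$. Since $\rho$ is a morphism of monoidal comonads, $\mathsf{wk}$, $\mathsf{ctr}$ and $\rho:EX\to GX$ are $G$-coalgebra morphisms. So are all the $\rho_n$. This prescribes $G(\rho_n)\,\rho\,\mathsf{dig}$ for every $n$, and (M) then determines $\rho\,\mathsf{dig}$. ∎

**Lemma 23.** For every linear modality $G$, the functor $!G$ carries an exponential whose linear part is $G$.

*Proof.* The category $\mathbf{Pcoh}^G$ of $G$-coalgebras is symmetric monoidal. It has finite products, computed as in $\mathbf{Pcoh}$, because $G$ preserves them. We write $\gamma_C$ for the structure map of a coalgebra $C$. We show that $!C$ is the cofree commutative comonoid on $C$ in $\mathbf{Pcoh}^G$.

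Let $C_N=(1\mathbin\&C)^{\otimes N}$. The inclusion $j:1\mathbin\&C\to{!C}$ of degrees $0$ and $1$ is a morphism by (W1). Put
$$a_N=\langle\mathsf{wk},\mathsf{der}\rangle^{\otimes N}\,\mathsf{ctr}^N:{!C}\to C_N,\qquad b_N=\mathsf{av}_N\,j^{\otimes N}:C_N\to{!C}.$$
For an injection $\alpha:\{1,\dots,n\}\to\{1,\dots,N\}$, let $q_\alpha:C_N\to C^{\otimes n}$ project the factors $\alpha(1),\dots,\alpha(n)$ on $C$, in this order, and the others on $1$. It is a coalgebra morphism, and $q_\alpha a_N=\mathsf{der}_n$. By (5), $\mathsf{der}_n\,b_N=N^{-n}\sum_\alpha q_\alpha$.

The morphism $\beta_N=G(b_N)\,\gamma_{C_N}\,a_N:{!C}\to G{!C}$ therefore satisfies
$$G(\mathsf{der}_n)\,\beta_N=\frac{N(N-1)\cdots(N-n+1)}{N^n}\ \gamma_{C^{\otimes n}}\,\mathsf{der}_n.$$
The scalar increases to $1$ with $N$. By (4), each $G(\Pi_n)\,\beta_N$ increases with $N$, and hence so does $\beta_N$. Its supremum $\beta$ is a morphism of $\mathbf{Pcoh}$, and
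$$G(\mathsf{der}_n)\,\beta=\gamma_{C^{\otimes n}}\,\mathsf{der}_n.$$

The coalgebra axioms for $\beta$ follow from those of the $C^{\otimes n}$, by (M) for $L=\mathrm{Id}$ and $L=GG$. By (M) for $L=G$, a map $f$ from a coalgebra to $!C$ is a coalgebra morphism as soon as all the $\mathsf{der}_n\,f$ are. The same holds for maps into $!C\otimes{!C}$. Thus $\mathsf{wk}$, $\mathsf{der}$ and $\mathsf{ctr}$ are coalgebra morphisms.

Now let $D$ be a commutative comonoid in $\mathbf{Pcoh}^G$, and let $f:D\to C$ be a coalgebra morphism. By [3], $f$ lifts uniquely to a comonoid morphism $f^\dagger:D\to{!C}$ in $\mathbf{Pcoh}$. The map $\mathsf{der}_n\,f^\dagger$ is $f^{\otimes n}$ composed with the iterated comultiplication of $D$. Hence $f^\dagger$ is a coalgebra morphism, which proves cofreeness.

Commutative comonoids in $\mathbf{Pcoh}^G$ form a cartesian category [10]. Its forgetful functor to $\mathbf{Pcoh}$ is strong symmetric monoidal, and we have shown that it has the right adjoint $X\mapsto{!GX}$. Such an adjunction induces an exponential [17]. Since this adjunction is a composite of two monoidal adjunctions, $\mathsf{der}_G:{!G}\Rightarrow G$ is a morphism of monoidal comonads. It is the projection on degree one, because $!G(r)={!(r)}$. So the linear part of $!G$ is $G$. ∎
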